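\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{hypothesis}{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\def\cP{\mathcal P}
\def\cK{\mathcal K}
\def\cH{\mathcal H}
\def\cL{\mathcal L}
\def\cZ{\mathcal Z}
\def\RR{\mathbb R}
\def\EE{\mathbb E}

\begin{document}

\title{Finite State Mean Field Games with a Major Player Acting on the Population:\\ Sharp Regularity Thresholds for Existence and Convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study finite state mean field games in which the control of a major player enters the jump rates of the minor players. We show that this coupling makes the search for closed loop equilibria ill-posed, and we determine how much regularity repairs it. Suppose first that the optimal control of a minor player does not depend on the current action of the major player. For data of Gevrey class $2$, the master equations have a unique Gevrey solution in short time, and the equilibria of the finite player games converge to it at rate $1/N$. In every Gevrey class $s>2$, and in $C^\infty$, nondegenerate two state games generically have no equilibrium in Lipschitz feedbacks, however short the horizon. When the minor players do react to the current action, existence and convergence hold for analytic data. Convergence can then fail in every Gevrey class $s>1$, on arbitrarily short horizons, although the master equations have a smooth solution.
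\end{abstract}

\section{Introduction}

A mean field game with major and minor players describes a large population together with one agent whose influence survives as the population grows. Carmona and Wang \cite{CW} formulated these games on finite state spaces and in closed loop form. In their model the jump rates of the minor players depend on the state \emph{and on the control} of the major player. This is essential in their motivating example, the botnet model of \cite{KB}, where the effort of an attacker enters the rate at which computers are infected. Their existence theorem gives Lipschitz feedback equilibria on short horizons, but it assumes that the rates and costs of the minor players do not depend on this control \cite[Hypothesis 6]{CW}. We ask what happens without that assumption. Does the mean field game still have an equilibrium, and is it the limit of the equilibria of the finite player games?

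Games with a major player go back to \cite{Huang,NC}, and their formulation as a Nash problem for the whole system to \cite{CZ,CW2}. The master equations were studied in \cite{LL}. For diffusions they were solved in short time in \cite{CCP2,MZZ}, and on arbitrary horizons in \cite{DM,Meynard} under monotonicity conditions and a large noise on the major player. It is proved in \cite{CCP1} that a classical solution is the limit of the Nash systems of the finite games. This extends a principle established without major player in \cite{CDLL} and, for finite state spaces, in \cite{BC,CP}. The systems of \cite{LL,BLL,Meynard} let the population depend on the equilibrium control of the major player, but that control is computed from the gradient of its value function in its own state. A major player who moves the population, and takes this into account, uses instead the derivative of its value function with respect to the measure. To our knowledge, no existence or convergence theorem covers this situation outside of linear quadratic models.

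In this paper the jump rate of a minor player is the sum of a term which it controls and a term controlled by the major player. We call the game \emph{separated} if the optimal control of a minor player does not depend on the current action of the major player. The answers are expressed in the Gevrey classes $G^s$, which lie between the analytic functions ($s=1$) and $C^\infty$.
\begin{enumerate}
\item If the data are analytic, or if the game is separated and the data are in $G^s$ with $s\le2$, the master equations have a unique solution of the same class on a short horizon. The values and feedbacks of the finite player equilibria converge to it uniformly at rate $1/N$. This holds for any numbers of states (Theorem \ref{th:main}).
\item The exponent $2$ is optimal. Take any separated two state game for which an explicit coefficient $\kappa$ is not identically zero. After a generic small perturbation of the terminal cost of the major player, in $C^\infty$ or in $G^s$ with $s>2$, the game has no Lipschitz equilibrium on any horizon (Theorem \ref{th:non}). The simplest game of attack and defense with quadratic costs is of this kind.
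\item Without separation, analyticity is optimal for convergence. For each $s>1$ there is a game with $G^s$ data whose master equations have a $C^\infty$ solution, and whose Lipschitz equilibrium is unique, but is not the limit of the unique equilibria of the finite games. This happens on arbitrarily short horizons (Theorem \ref{th:fail}).
\end{enumerate}
So the short time existence theorem of \cite{CW} does not extend to the general model of that paper, and neither does the principle that a classical solution of the master equations forces convergence.

The source of the difficulty is a loop which loses one derivative. The slope of the value of the major player determines its action, the action changes the values of the minor players, and their response changes the value of the major player. A perturbation of frequency $\lambda$ then grows at a rate of order $\sqrt\lambda$. Bressan and Shen \cite{BS} showed that feedback equilibria of deterministic differential games can be ill-posed through a failure of hyperbolicity; see \cite{Metivier} for nonexistence results for nonhyperbolic systems. In our case the characteristic speeds are real, and they coincide. The role of Gevrey classes for such weakly hyperbolic systems is classical \cite{LO}, and the exponent $2$ also appears for the Prandtl equation \cite{GD,DG}.

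Our existence proof works directly on the finite games. First order estimates uniform in $N$ were used in \cite{GMS,CW}, and estimates for Nash systems of diffusions in \cite{CR}. We bound the differences of all orders at once. The same bound gives the rate of convergence, once an extra coordinate is used to switch between the Nash system and the master equations. For nonexistence, we show that the difference of the values of two equilibria solves a parabolic equation in which the state of the population plays the role of time, and we count its nodal domains. The failure of convergence comes from a violation of the condition of Courant, Friedrichs and Lewy \cite{CFL} by the Nash system.

Sections \ref{se:finite} and \ref{se:mfg} present the finite games and the mean field game. The three theorems are stated and proved in Sections \ref{se:exist}, \ref{se:non} and \ref{se:fail}. Three auxiliary proofs are collected in the appendix.

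\section{Game Model with Finitely Many Players}\label{se:finite}

The major player has a state $k\in\{1,\dots,M^0\}$ and chooses an action $a\in A_0$. Each of the $N$ minor players has a state in $E=\{1,\dots,M\}$ and chooses an action $\alpha\in A$. The sets $A_0$ and $A$ are compact convex subsets of Euclidean spaces. All finite dimensional spaces carry the maximum norm. Let $\cP\subset\RR^M$ be the simplex of probability vectors, with vertices $e_1,\dots,e_M$. A configuration $\xi\in E^N$ has empirical distribution $\mu(\xi)=N^{-1}\sum_me_{\xi_m}$.

When this distribution is $x$, the major player jumps to $k'$ at rate $q^0_{kk'}(a,x)$, and a minor player in state $i$ jumps to $j$ at rate
\begin{equation}\label{eq:rates}
q_{kij}(\alpha,x)+r_{kij}(a,x).
\end{equation}
The functions $q^0,q,r$ are nonnegative, and we set their diagonal entries to zero. The rates of \cite{KB} have this form. The players minimize expected costs on $[0,T]$, with running costs $f^0_k(a,x)$ and $f_{ki}(\alpha,a,x)$ and terminal costs $g^0_k(x)$ and $g_{ki}(x)$.

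Let $\cZ=\cP\times\RR^{M^0}\times\RR^{M(M-1)}\times\RR^M$, with generic point $Z=(x,u,P,w)$, $P=(P_{ij})_{i\ne j}$. The instantaneous problems of the two types of players are
\begin{align}
H_k(x,u,P)=\ &\min_{a\in A_0}\Big\{f^0_k(a,x)+\sum_{k'}q^0_{kk'}(a,x)(u_{k'}-u_k)+\sum_{i\ne j}r_{kij}(a,x)P_{ij}\Big\},\label{eq:H}\\
&\min_{\alpha\in A}\Big\{f_{ki}(\alpha,a,x)+\sum_jq_{kij}(\alpha,x)(w_j-w_i)\Big\}.\label{eq:h}
\end{align}
The following assumption is in force throughout.

\begin{hypothesis}\label{hy:lip}
The rates and the costs are Lipschitz. Problems \eqref{eq:H} and \eqref{eq:h} have unique minimizers $\hat a_k(x,u,P)$ and $\hat\alpha_{ki}(x,a,w)$, which are locally Lipschitz.
\end{hypothesis}

Substituting $a=\hat a_k$ and $\alpha=\hat\alpha_{ki}(x,\hat a_k,w)$ in $q^0,q,r,f$ gives functions $\hat q^0_{kk'},\hat q_{kij},\hat r_{kij},\hat f_{ki}$ of $Z$. We call them, together with $H_k$, the \emph{reduced coefficients}, and we put $\hat\lambda=\hat q+\hat r$. Note that $H_k$ is nondecreasing in each $P_{ij}$.

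Let $\xi^{m\to j}$ be $\xi$ with its $m$-th coordinate replaced by $j$, and define
\[
\delta_{mj}\varphi(\xi)=\varphi(\xi^{m\to j})-\varphi(\xi),\qquad
P_{ij}[\varphi](\xi)=\sum_{m:\ \xi_m=i}\delta_{mj}\varphi(\xi).
\]
Values are always written as functions of the remaining time $\tau=T-t$. The \emph{Nash system} for the values $u_k(\tau,\xi)$ of the major player and $v^\ell_k(\tau,\xi)$ of minor player $\ell$ is
\begin{equation}\label{eq:nash}
\begin{aligned}
\dot u_k&=H_k(\mu,u,P[u_k])+\sum_{m,j}\hat q_{k\xi_mj}(Z^m_k)\,\delta_{mj}u_k,\\
\dot v^\ell_k&=\hat f_{k\xi_\ell}(Z^\ell_k)+\sum_{k'}\hat q^0_{kk'}(Z^\ell_k)(v^\ell_{k'}-v^\ell_k)+\sum_{m,j}\hat\lambda_{k\xi_mj}(Z^m_k)\,\delta_{mj}v^\ell_k ,
\end{aligned}
\end{equation}
with $u_k(0,\cdot)=g^0_k(\mu)$ and $v^\ell_k(0,\cdot)=g_{k\xi_\ell}(\mu)$, where
\[
Z^m_k=\big(\mu,\ u,\ P[u_k],\ (v^m_k(\xi^{m\to j}))_{j\in E}\big).
\]
A Markov perfect equilibrium is a profile of measurable feedbacks of $(t,k,\xi)$ which is a Nash equilibrium from every initial time and state.

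\begin{proposition}
System \eqref{eq:nash} has a unique solution on $[0,\infty)$. For every $T$, the minimizers evaluated along this solution form a Markov perfect equilibrium, which is unique up to a null set of times.
\end{proposition}

\begin{proof}
The right hand side of \eqref{eq:nash} is locally Lipschitz. A solution is the expected cost of the feedbacks which it defines, so it grows at most linearly and is global. When the feedbacks of the others are fixed, each player faces a finite state control problem. A feedback is optimal for it from every initial condition if and only if, at almost every time, it minimizes the Hamiltonian evaluated on its own cost function. Written for all the players, these conditions are \eqref{eq:nash}.
\end{proof}

\section{Mean Field Game Formulation}\label{se:mfg}

We use the formulation of \cite{CW}. Let $\phi^0(t,k,x)$ and $\phi(t,k,i,x)$ be Lipschitz feedbacks. The state $X^0_t$ of the major player jumps with rates $q^0_{kk'}(\phi^0,\mu_t)$. While $X^0_t=k$, the distribution $\mu_t$ follows the vector field
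\[
\sum_{i\ne j}x_i\big[q_{kij}(\phi(t,k,i,x),x)+r_{kij}(\phi^0(t,k,x),x)\big](e_j-e_i).
\]
A deviation of the major player replaces $\phi^0$ in both dynamics and leaves the function $\phi$ unchanged. A deviation of a single minor player changes its own rates \eqref{eq:rates} and leaves $(X^0_t,\mu_t)$ unchanged.

\begin{definition}
The pair $(\phi^0,\phi)$ is a \emph{Lipschitz equilibrium} if, from every initial time and state, neither the major player nor a single minor player can lower its expected cost by using another Lipschitz feedback.
\end{definition}

Write $\partial_{ij}$ for the derivative in the direction $e_j-e_i$. The \emph{master equations} for $U_k(\tau,x)$ and $V_{ki}(\tau,x)$ are
\begin{equation}\label{eq:master}
\begin{aligned}
\partial_\tau U_k&=H_k+\sum_{i,j}x_i\hat q_{kij}\,\partial_{ij}U_k,\\
\partial_\tau V_{ki}&=\hat f_{ki}+\sum_{k'}\hat q^0_{kk'}(V_{k'i}-V_{ki})+\sum_j\hat\lambda_{kij}(V_{kj}-V_{ki})+\sum_{i',j}x_{i'}\hat\lambda_{ki'j}\,\partial_{i'j}V_{ki},
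\end{aligned}
\end{equation}
with $U(0,\cdot)=g^0$ and $V(0,\cdot)=g$. The reduced coefficients are evaluated at
\[
Z_k(\tau,x)=\big(x,\ U,\ (x_i\partial_{ij}U_k)_{i\ne j},\ (V_{kj})_j\big).
\]
The associated feedbacks are
\begin{equation}\label{eq:feedback}
\phi^0=\hat a_k\big(x,U,(x_i\partial_{ij}U_k)\big),\qquad \phi=\hat\alpha_{ki}\big(x,\phi^0,(V_{kj})_j\big).
\end{equation}
When $r$ does not depend on $a$, the feedback $\phi^0$ does not involve the gradient of $U$ and \eqref{eq:master} is a system of transport equations. The next result is proved in the appendix.

\begin{proposition}\label{pr:verif}
(i) If $(U,V)$ is a $C^1$ solution of \eqref{eq:master} on $[0,T]\times\cP$ and the $Z_k$ are Lipschitz, then \eqref{eq:feedback} is a Lipschitz equilibrium with expected costs $U$ and $V$.

(ii) The expected costs $U,V$ of a Lipschitz equilibrium are Lipschitz, and they satisfy \eqref{eq:master} and \eqref{eq:feedback} almost everywhere.
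\end{proposition}

\section{Existence of Nash Equilibria and Convergence of Large Games}\label{se:exist}

Let $s\ge1$ and let $\cK$ be compact and convex. A smooth function $F$ on $\cK$ belongs to $G^s(\cK)$, with constant $L$, if
\[
\sup_{\cK}\|D^nF\|\le L^{n+1}(n!)^s\qquad\text{for all }n\ge0,
\]
the derivatives being taken along the affine hull of $\cK$. A \emph{$G^s$ solution} of \eqref{eq:master} is a $C^1$ solution such that $U(\tau,\cdot)$ and $V(\tau,\cdot)$ belong to $G^s(\cP)$ with a constant independent of $\tau$.

We need regularity only near the terminal data, so the constraints on the actions may be binding elsewhere. Note that $Z_k(0,\cdot)$ is determined by $g^0$ and $g$.

\begin{hypothesis}[of index $s$]\label{hy:gev}
The terminal costs belong to $G^s(\cP)$. There is $\eta>0$ such that, for each $k$, the $\eta$-neighborhood of $Z_k(0,\cP)$ in $\cZ$ lies in a compact convex set $\cK_k\subset\cZ$ on which the reduced coefficients with first index $k$ are of class $G^s$.
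\end{hypothesis}

\begin{hypothesis}[separation]\label{hy:sep}
The minimizers $\hat\alpha_{ki}(x,a,w)$ do not depend on $a$.
\end{hypothesis}

Separation holds whenever $f_{ki}$ is the sum of a function of $(\alpha,x)$ and a function of $(a,x)$. It puts no restriction on $r$.

\begin{theorem}\label{th:main}
Assume Hypothesis \ref{hy:gev} with $s=1$, or Hypotheses \ref{hy:gev} and \ref{hy:sep} with $1\le s\le2$. Then there are $T_*>0$ and $C$ with the following properties.

(i) The master equations have exactly one $G^s$ solution $(U,V)$ on $[0,T_*]$. For every $T\le T_*$ it defines a Lipschitz equilibrium through \eqref{eq:feedback}.

(ii) For all $N$, $\tau\le T_*$, $k$, $\ell$ and $\xi$,
\[
|u_k(\tau,\xi)-U_k(\tau,\mu(\xi))|+|v^\ell_k(\tau,\xi)-V_{k\xi_\ell}(\tau,\mu(\xi))|\le C/N,
\]
and the Markov perfect equilibrium feedbacks differ from \eqref{eq:feedback} by at most $C/N$.
\end{theorem}

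The assumptions of the theorem are in force in the rest of this section.

\subsection{Differences of All Orders}

We add to the configuration a coordinate $\xi_*\in\{0,1\}$, which never jumps and does not count in $\mu$. It will serve as a switch. Let $\Xi=E^N\times\{0,1\}$. For $\xi,\zeta\in\Xi$ and $I\subset\{1,\dots,N,*\}$, let $\xi^I$ be $\xi$ with its coordinates in $I$ replaced by those of $\zeta$. Define
\[
\Delta_S\varphi(\xi)=\sum_{I\subset S}(-1)^{|S\setminus I|}\varphi(\xi^I),\qquad
[\varphi]^J_n=N^n\max|\Delta_S\varphi(\xi)|,
\]
where the maximum is over $\xi$, $\zeta$ and the sets $S$ of size $n$ disjoint from $J$. It is zero if there is no such set. We write $[\varphi]_n$ when $J=\emptyset$ and $[\varphi]^\ell_n$ when $J=\{\ell\}$. For a smooth $F$ on $\cP$ we have $[F(\mu)]_n\le\sup\|D^nF\|$.

We use the Leibniz rule $\Delta_S(\varphi\psi)(\xi)=\sum_{I\subset S}\Delta_I\varphi(\xi)\Delta_{S\setminus I}\psi(\xi^I)$, and the bound $|\Delta_S\varphi|\le2\max|\Delta_{S\setminus\{m\}}\varphi|$ for $m\in S$. Treating the indices $m\notin S$ and $m\in S$ separately, we get
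\begin{equation}\label{eq:avg}
\Big[\frac1N\sum_m\varphi^m\Big]^J_n\le\max_m\Big([\varphi^m]^{J\cup\{m\}}_n+2n[\varphi^m]^{J\cup\{m\}}_{n-1}\Big).
\end{equation}
In particular $[P_{ij}[\varphi]]_n\le[\varphi]_{n+1}+2n[\varphi]_n$.

Next let $\cL\varphi=\sum_{m\notin J}\sum_j\lambda^{mj}\delta_{mj}\varphi$, where $[\lambda^{mj}]^m_p\le\Lambda_p$ for $p\ge0$. If $|S|=n$ and $S\cap J=\emptyset$, then
\begin{equation}\label{eq:comm}
\Big|N^n\Delta_S\cL\varphi-\sum_{m\notin S\cup J}\sum_j\lambda^{mj}\delta_{mj}(N^n\Delta_S\varphi)\Big|
\le M\sum_{p=1}^n\binom np(\Lambda_p+2p\Lambda_{p-1})[\varphi]^J_{n-p+1}.
\end{equation}
Indeed, the Leibniz rule for $m\notin S$ gives the subtracted sum and the terms in $\Lambda_p$. The indices $m\in S$ contribute at most $2Mn\sum_{p=0}^{n-1}\binom{n-1}p\Lambda_p[\varphi]^J_{n-p}$, which is the rest of the right hand side.

For $R\ge4$ we introduce the weights $\rho_0=\sigma_0=1$ and
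\[
\rho_n=\frac{R^{n-1}(n!)^s}{n^2},\qquad \sigma_n=n^{1-s}\rho_n\qquad(n\ge1).
\]
For $n\ge1$ they satisfy
\begin{equation}\label{eq:w1}
n\rho_{n-1}\le\sigma_n\le Rn\rho_{n-1},\qquad \sigma_n\le\rho_n\le n\sigma_n,\qquad
\sum_{p=1}^{n-1}\binom np\rho_p\rho_{n-p}\le8\sigma_n .
\end{equation}
The first pair of inequalities holds because $\sigma_n/(n\rho_{n-1})=R(1-1/n)^2$ for $n\ge2$. The bound $\rho_n\le n\sigma_n$ is the condition $s\le2$. The last one follows from $\binom np^{1-s}\le n^{1-s}$ and $\sum_{p=1}^{n-1}p^{-2}(n-p)^{-2}\le8n^{-2}$. Isolating the extreme terms of each sum, we deduce
\begin{equation}\label{eq:w2}
\sum_{p=1}^n\binom np\sigma_p\rho_{n-p}\le9\sigma_n,\qquad
\sum_{p=0}^n\binom np\rho_p\rho_{n-p}\le10\rho_n,\qquad
\sum_{p=1}^n\binom np\rho_p\sigma_{n-p+1}\le9Rn\sigma_n .
\end{equation}

The next lemma, proved in the appendix, says that the nonlinear part of the chain rule is controlled by the smaller weight $\sigma_n$.

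\begin{lemma}\label{le:chain}
Let $F\in G^s(\cK)$ with constant $L$, and let $Z:\Xi\to\cK$ satisfy $[Z]^J_p\le B\rho_p$ for $p\ge1$, with $R\ge16LB$. If $|S|=n\ge1$ and $S\cap J=\emptyset$, then
\[
\big|N^n\Delta_SF(Z)-\overline{DF}\cdot N^n\Delta_SZ\big|\le LR\sigma_n ,
\]
where $\overline{DF}$ is an average of $DF$ over points of $\cK$.
\end{lemma}

\subsection{Estimates Uniform in the Number of Players}

We consider \eqref{eq:nash} on $\Xi$, with source terms $\psi^0_k$ and $\psi^\ell_k$ added to the right hand sides of the equations for $u_k$ and $v^\ell_k$.

\begin{proposition}\label{pr:unif}
Suppose that the sources are continuous in $\tau\in[0,T_1]$ and that $[\psi^0_k]_n$ and $[\psi^\ell_k]^\ell_n$ are at most $L^{n+1}(n!)^s$ for all $n\ge0$. There are $T_0\in(0,T_1]$ and $L'$, independent of $N$, such that for all large $N$ the solution exists on $[0,T_0]$ and satisfies
\[
Z^\ell_k\in\cK_k,\qquad [u_k]_n+[v^\ell_k]^\ell_n\le(L')^{n+1}(n!)^s\quad(n\ge0).
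\]
\end{proposition}

\begin{proof}
Increase $L\ge2$ so that it is also a Gevrey constant for the terminal costs and the reduced coefficients. Choose $\Gamma_0\ge1$ such that $L^{n+1}(n!)^s<\Gamma_0\rho_{n-1}$ for all $n\ge1$ and all $R\ge2L$, and put $R_0=100L\Gamma_0$. For a constant $K$ to be chosen, let
\[
\Gamma=\Gamma_0e^{K\tau},\qquad R=R_0e^{K\tau},\qquad 0\le\tau\le(\log2)/K .
\]
The weights now depend on $\tau$ through $R$. We propagate the conditions
\begin{equation}\label{eq:boot}
Z^\ell_k\in\cK_k,\qquad [u_k]_n\le\Gamma\rho_{n-1},\qquad [v^\ell_k]^\ell_n\le\Gamma\sigma_n\qquad(n\ge1).
\end{equation}
At $\tau=0$ the inequalities are strict, and $Z^\ell_k$ is within $O(1/N)$ of $Z_k(0,\mu)$. Suppose that \eqref{eq:boot} holds at time $\tau$. Below, $C$ is independent of $N$, $n$ and $K$.

\smallskip\noindent(i) \emph{The coefficients.} By \eqref{eq:avg} and \eqref{eq:w1}, $[Z^m_k]^m_p\le6\Gamma_0\rho_p$ for $p\ge1$. The same bound holds for $[(\mu,u,P[u_k])]_p$. Lemma \ref{le:chain} therefore gives $[F(Z^m_k)]^m_p\le C\rho_p$ for every reduced coefficient $F$ and all $p\ge0$. For $\hat q$ we have the better bound
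\begin{equation}\label{eq:better}
[\hat q_{k\xi_mj}(Z^m_k)]^m_p\le C\sigma_p .
\end{equation}
If $s=1$, this is because $\rho_p=\sigma_p$. Under Hypothesis \ref{hy:sep}, $\hat q$ depends only on the components $x$ and $w$ of $Z^m_k$, whose seminorms $[\,\cdot\,]^m_p$ are at most $\Gamma\sigma_p$ for $p\ge1$, and \eqref{eq:better} follows from Lemma \ref{le:chain}.

\smallskip\noindent(ii) \emph{The major player.} Choose $S,\xi,\zeta$ with $|S|=n$ and $N^n\Delta_Su_k(\xi)=[u_k]_n$. No absolute value is needed, since exchanging $\xi_m$ and $\zeta_m$ for one $m\in S$ changes the sign. By maximality,
\begin{equation}\label{eq:max}
\delta_{mj}\Delta_Su_k(\xi)\le0\qquad\text{for }m\notin S .
\end{equation}
Since $H_k$ is nondecreasing in $P$ and $[\mu]_n+[u]_n\le C\sigma_n$, Lemma \ref{le:chain} gives
\[
N^n\Delta_SH_k(\mu,u,P[u_k])\le\sum_{i\ne j}\bar r_{ij}\,N^n\Delta_SP_{ij}[u_k]+C\sigma_n,\qquad 0\le\bar r_{ij}\le C .
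\]
By \eqref{eq:comm} and \eqref{eq:max}, $N^n\Delta_SP_{ij}[u_k]\le2Mn[u_k]_n\le C\sigma_n$. To the other term of the equation we apply \eqref{eq:comm} with $\Lambda_p=C\sigma_p$, as \eqref{eq:better} allows. The subtracted sum is nonpositive by \eqref{eq:max}, and the remainder is at most $C\sum_{p=1}^n\binom np\sigma_p\rho_{n-p}$. Using \eqref{eq:w2} and the bound on the source, we obtain
\begin{equation}\label{eq:du}
N^n\Delta_S\dot u_k(\xi)\le C\sigma_n\le Cn\rho_{n-1}.
\end{equation}

\smallskip\noindent(iii) \emph{The minor players.} Choose $S\not\ni\ell$, $\xi$ and $\zeta$ with $N^n\Delta_Sv^\ell_k(\xi)=[v^\ell_k]^\ell_n$. We apply \eqref{eq:comm}, with $J=\{\ell\}$ and $\Lambda_p=C\rho_p$, to the terms $m\ne\ell$ of the last sum in \eqref{eq:nash}. The subtracted sum is again nonpositive, and the remainder is at most $C\sum_{p=1}^n\binom np\rho_p\sigma_{n-p+1}\le Cn\sigma_n$. There remain a bounded number of terms. Each is a product of at most two functions whose seminorms $[\,\cdot\,]^\ell_p$ are at most $C\rho_p$ for all $p\ge0$. By the Leibniz rule and \eqref{eq:w2}, they contribute at most $C\rho_n\le Cn\sigma_n$. Hence
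\begin{equation}\label{eq:dv}
N^n\Delta_S\dot v^\ell_k(\xi)\le Cn\sigma_n .
\end{equation}

\smallskip\noindent(iv) \emph{Conclusion.} The bounds in \eqref{eq:boot} grow at the rates
\[
\frac d{d\tau}(\Gamma\rho_{n-1})\ge\frac K2\,n\rho_{n-1},\qquad \frac d{d\tau}(\Gamma\sigma_n)\ge Kn\sigma_n .
\]
Fix $K$ larger than twice the constants in \eqref{eq:du} and \eqref{eq:dv}. For given $N$, \eqref{eq:boot} contains finitely many inequalities between $C^1$ functions of $\tau$. As long as the $Z^\ell_k$ stay in $\cK_k$, there can be no first time at which one of them becomes an equality.

Under \eqref{eq:boot} we also have $|\dot u_k|+|\dot v^\ell_k|\le C$ and $[\dot u_k]_1\le C$. The latter is the computation of step (ii) for $n=1$ at an arbitrary point, the terms discarded through \eqref{eq:max} being bounded by $C[u_k]_2$. Thus $|\dot Z^\ell_k|\le C$. For large $N$, the points $Z^\ell_k$ therefore remain within $\eta/2$ of $Z_k(0,\cP)$ during a time independent of $N$. On that interval \eqref{eq:boot} holds, the solution stays bounded, and the stated estimates follow.
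\end{proof}

\subsection{Proof of Theorem \ref{th:main}}

(i) \emph{Existence.} Apply Proposition \ref{pr:unif} without sources. Let $\EE_x$ be the expectation under which $\xi_1,\dots,\xi_N$ are independent with law $x$, and put
\[
U^N_k(\tau,x)=\EE_x[u_k(\tau,\xi)],\qquad V^N_{ki}(\tau,x)=\EE_x[v^\ell_k(\tau,\xi^{\ell\to i})].
\]
By uniqueness the solution of \eqref{eq:nash} is symmetric, so $V^N$ does not depend on $\ell$. For any $\varphi$ we have $\partial_{ij}\EE_x\varphi=\sum_m\EE_x[\varphi(\xi^{m\to j})-\varphi(\xi^{m\to i})]$, and the $m$-th integrand does not depend on $\xi_m$. Consequently
\begin{equation}\label{eq:bern}
|\partial_{i_1j_1}\cdots\partial_{i_nj_n}\EE_x\varphi|\le[\varphi]_n,\qquad \EE_xP_{ij}[\varphi]=x_i\partial_{ij}\EE_x\varphi .
\end{equation}
So $U^N$ and $V^N$ belong to $G^s(\cP)$ uniformly in $N$ and $\tau\le T_0$. Moreover $\EE_xZ^m_k$ is the point $Z^N_k(\tau,x)$ built from $(U^N,V^N)$, which lies in $\cK_k$ by convexity.

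Changing one coordinate of $\xi$ changes $Z^m_k$ by $O(1/N)$. This includes the $m$-th coordinate, on which the last component of $Z^m_k$ does not depend. By the Efron--Stein inequality, $\EE_x|Z^m_k-Z^N_k|\le CN^{-1/2}$, also when $\xi_\ell$ is frozen. Take expectations in \eqref{eq:nash}, with $\xi_\ell$ frozen at $i$ in the second equation, and replace each $Z^m_k$ by $Z^N_k$. Since $\delta_{mj}u_k$ and, for $m\ne\ell$, $\delta_{mj}v^\ell_k$ are $O(1/N)$, the total error is $O(N^{-1/2})$. By \eqref{eq:bern}, $(U^N,V^N)$ solves \eqref{eq:master} up to this error.

These functions are uniformly Lipschitz in $\tau$. Hence a subsequence converges uniformly, together with all its derivatives in $x$. The limit is a $G^s$ solution. Differentiating the first equation in $x$ shows that the $Z_k$ are Lipschitz, so Proposition \ref{pr:verif} applies.

\smallskip\noindent(ii) \emph{Consistency.} Let $(U,V)$ be any $G^s$ solution, on an interval short enough that $|Z_k(\tau,\cdot)-Z_k(0,\cdot)|\le\eta/2$. As in \cite{CDLL}, we insert
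\[
\bar u_k=U_k(\tau,\mu),\qquad \bar v^\ell_k=V_{k\xi_\ell}(\tau,\mu)
\]
in the Nash system. They solve it with some sources $\varepsilon^0_k,\varepsilon^\ell_k$, which we now estimate for large $N$.

Call a family of functions on $\Xi$ \emph{regular off $J$} if $[\varphi]^J_n\le L^{n+1}(n!)^s$ for all $n\ge0$, with $L$ independent of $N$, $\tau$ and the labels of the players. Write $\varphi\approx\psi$ off $J$ if $\varphi$, $\psi$ and $N(\varphi-\psi)$ are regular off $J$. Regularity is preserved by sums, by products and, by Lemma \ref{le:chain} with $R$ large, by composition with $G^s$ functions on convex sets. The same is true of $\approx$, because
\[
F(\varphi)-F(\psi)=\int_0^1DF(\psi+\theta(\varphi-\psi))\,d\theta\cdot(\varphi-\psi)
\]
and $DF$ is of class $G^s$. By \eqref{eq:avg}, if $\varphi^m\approx\psi^m$ off $J\cup\{m\}$, then the averages over $m$ satisfy $\approx$ off $J$.

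For $F\in G^s(\cP)$, Taylor's formula gives
\[
N\delta_{mj}F(\mu)-(\partial_{\xi_mj}F)(\mu)=\frac1N\int_0^1(1-\theta)\,(\partial^2_{\xi_mj}F)\Big(\mu+\frac\theta N(e_j-e_{\xi_m})\Big)d\theta ,
\]
where the argument stays in $\cP$. So $N\delta_{mj}F(\mu)\approx(\partial_{\xi_mj}F)(\mu)$ and $F(\mu(\xi^{m\to j}))\approx F(\mu)$, both off $\{m\}$. It follows that $P_{ij}[\bar u_k]\approx\mu_i\,\partial_{ij}U_k(\tau,\mu)$ off $\emptyset$, and that the points $\bar Z^m_k$ built from $(\bar u,\bar v)$ satisfy $\bar Z^m_k\approx Z_k(\tau,\mu)$ off $\{m\}$.

Write the sums over $m$ in \eqref{eq:nash} as averages of terms containing $N\delta_{mj}$, keeping apart the term $m=\ell$ of the second equation. This term corresponds to $\sum_j\hat\lambda_{kij}(V_{kj}-V_{ki})$, and omitting the index $\ell$ from the limiting average changes it by $1/N$ times a function regular off $\{\ell\}$. The rules above show that the right hand sides of \eqref{eq:nash} at $(\bar u,\bar v)$ and of \eqref{eq:master} at $\mu$ are related by $\approx$. In other words, $N\varepsilon^0_k$ is regular off $\emptyset$ and $N\varepsilon^\ell_k$ is regular off $\{\ell\}$.

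\smallskip\noindent(iii) \emph{Convergence.} Consider the sources $\psi=\xi_*\varepsilon$. For $n\ge1$ we have $[\psi]^J_n\le[\varepsilon]^J_n+[N\varepsilon]^J_{n-1}$, so Proposition \ref{pr:unif} applies. The corresponding solution is $(u,v)$ on $\{\xi_*=0\}$ and $(\bar u,\bar v)$ on $\{\xi_*=1\}$. The proposition bounds $[Z^\ell_k]^\ell_1$ for this solution. Taking $S=\{*\}$, we get
\[
|Z^\ell_k-\bar Z^\ell_k|\le C/N,\qquad\text{hence}\qquad|Z^\ell_k-Z_k(\tau,\mu)|\le C/N,
\]
on an interval independent of $N$. This gives the estimate on the values and, by Hypothesis \ref{hy:lip}, on the feedbacks. Increasing $C$ takes care of small $N$. Let $[0,T_*]$ be the interval so obtained for the solution of step (i).

\smallskip\noindent(iv) \emph{Uniqueness.} Suppose that another $G^s$ solution agrees with this one on $[0,\tau_1]$, where $0\le\tau_1<T_*$. Their common value at $\tau_1$, taken as terminal cost, satisfies Hypothesis \ref{hy:gev} with $\eta/2$. By step (iii), both solutions are the limit of the same Nash systems for some time after $\tau_1$. Hence they agree on $[0,T_*]$.\qed

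\section{Nonexistence of Equilibria Beyond the Gevrey Class 2}\label{se:non}

In this section $M^0=1$ and $M=2$. We drop the index $k$ and write $x\in[0,1]$ for the mass of state $2$. We assume Hypothesis \ref{hy:sep}, and Hypothesis \ref{hy:gev} for some index, of which only smoothness will be used.

Evaluate the reduced coefficients at $P_{12}=(1-x)p$, $P_{21}=-xp$ and $w_2-w_1=w$, and define the following functions of $(x,p,w)$:
\[
\cH=H+p\big((1-x)\hat q_{12}-x\hat q_{21}\big),\qquad h=\hat f_2-\hat f_1-(\hat\lambda_{12}+\hat\lambda_{21})w .
\]
By separation $\hat q$ does not depend on $p$, and $\partial H/\partial P_{ij}=\hat r_{ij}$ by the envelope theorem. So $\cH_p=(1-x)\hat\lambda_{12}-x\hat\lambda_{21}$ is the drift of the population. With $W=V_2-V_1$ and $\bar g=g_2-g_1$, the master equations give
\begin{equation}\label{eq:two}
U_\tau=\cH(x,U_x,W),\qquad W_\tau=\cH_p(x,U_x,W)\,W_x+h(x,U_x,W).
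\end{equation}
Define
\[
\kappa(x)=\cH_w\,\big(\cH_{pp}\,\bar g'(x)+h_p\big),\qquad\text{evaluated at }\big(x,(g^0)'(x),\bar g(x)\big).
\]
The first factor measures the effect of the incentives of the minor players on the major player. The second measures the effect of the major player on these incentives.

Let $G^s_L$ be the Banach space of smooth functions on $[0,1]$ with finite norm $\sup_n\|\gamma^{(n)}\|_\infty L^{-n}(n!)^{-s}$.

\begin{theorem}\label{th:non}
Suppose that $\kappa(x_0)\ne0$ for some $x_0\in(0,1)$. Let $\mathbb X$ be $C^\infty([0,1])$, or $G^s_L$ with $s>2$ and $L>0$. There is an open neighborhood $\mathcal O$ of $0$ in $\mathbb X$ such that, for all $\gamma\in\mathcal O$ outside a meagre set, the game in which the major player has terminal cost $g^0+\gamma$ has no Lipschitz equilibrium for any horizon $T>0$.
\end{theorem}

By Baire's theorem, these $\gamma$ are dense in $\mathcal O$.

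\begin{example}[attack and defense]
State $1$ is healthy and state $2$ is infected. Let $A_0=A=[0,3]$ and $\beta\ge0$. Infection occurs at rate $r_{12}=a+\beta x$, recovery at rate $q_{21}=\alpha$, and $q_{12}=r_{21}=0$. The costs are
\[
f^0=\tfrac12(a-1)^2,\quad g^0=-x,\qquad f_i=\tfrac12(\alpha-1)^2,\quad g_1=0,\quad g_2=1 .
\]
Near the terminal data, $\hat a=1-(1-x)p$ and $\hat\alpha_2=1+w$. Hence $\cH_w=-xp$, $h_p=(1-x)w$ and $\kappa(x)=x(1-x)$. Replace $g^0$ by $-x+\gamma$ with $\gamma$ small in $C^2$. If $\gamma\in G^2$, Theorem \ref{th:main} applies. For generic $\gamma$ in any of the spaces $\mathbb X$, there is no Lipschitz equilibrium. Adding states which are never entered or left gives games without Lipschitz equilibrium for all $M^0\ge1$ and $M\ge2$.
\end{example}

\subsection{Oscillations of the Difference of Two Equilibria}

We need a bound on how fast a solution of a parabolic equation with measurable coefficients can oscillate in time. The time variable is called $y$. The proof is in the appendix.

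\begin{lemma}\label{le:osc}
Let $\omega(\tau,y)$ be defined on $Q=[-1,1]\times[0,1]$ and even in $\tau$, with $|\omega|\le1$. Suppose that $\omega$ and $\omega_\tau$ are Lipschitz and that
\[
\omega_y=\mathsf A\,\omega_{\tau\tau}+\mathsf B\,\omega_\tau\quad\text{a.e.},\qquad\Lambda^{-1}\le\mathsf A\le\Lambda,\quad|\mathsf B|\le\Lambda .
\]
If $\frac12\le y_1<\dots<y_{2m}\le1$ and $(-1)^j\omega(0,y_j)\ge\epsilon>0$ for all $j$, then $\epsilon\le Ce^{-c\sqrt m}$, where $C,c>0$ depend only on $\Lambda$.
\end{lemma}

Choose a closed cube $\mathcal B$ with center $(x_0,(g^0)'(x_0),\bar g(x_0))$ and radius $\delta$ so small that, on $\mathcal B$:
\begin{itemize}
\item $\cH$ and $h$ are smooth and $\cH_w\ne0$;
\item $\cH_{pp}\,\zeta+h_p\ne0$ whenever $|\zeta-\bar g'(x_0)|\le\delta$;
\item one of the two functions $\cH_{pp}$ and $h_p$ has no zero.
\end{itemize}
This is possible because $\kappa(x_0)\ne0$. Let $\mathcal O=\{\gamma\in\mathbb X:\|\gamma\|_{C^2}<\delta/2\}$. For an integer $K$, let $\mathcal E_K$ be the set of $\gamma\in\mathcal O$ for which the game with horizon $1/K$ has an equilibrium with $K$-Lipschitz feedbacks.

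\begin{proposition}\label{pr:osc}
For each $K$ there are a nontrivial interval $I\subset(0,1)$ and constants $C,c>0$ with the following property. If $\gamma,\tilde\gamma\in\mathcal E_K$ and $(-1)^j(\tilde\gamma-\gamma)(y_j)\ge\epsilon>0$ at points $y_1<\dots<y_{2m}$ of $I$, then $\epsilon\le Ce^{-c\sqrt m}$.
\end{proposition}

\begin{proof}
All the constants may depend on $K$, but not on $\gamma$ or $\tilde\gamma$.

\smallskip\noindent(i) \emph{Regularity.} Let $(U,W)$ come from an equilibrium for $\gamma$, and let $\Phi_\tau(x)$ be the terminal state of the population started from $x$ with remaining time $\tau$. The map $\Phi_\tau-\mathrm{id}$ is $O(\tau)$ in the Lipschitz norm. So are $U(\tau,\cdot)-(g^0+\gamma)\circ\Phi_\tau$ and $W(\tau,\cdot)-\bar g\circ\Phi_\tau$, which are integrals of Lipschitz functions along the flow. Therefore
\begin{equation}\label{eq:near}
\|U_x(\tau,\cdot)-(g^0+\gamma)'\|_\infty+\|W_x(\tau,\cdot)-\bar g'\|_\infty\le C\tau .
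\end{equation}
Hence there is $\tau_1>0$ such that $(x,U_x,W)\in\mathcal B$ and $|W_x-\bar g'(x_0)|\le\delta$ almost everywhere in $D=[0,\tau_1]\times[x_0-\tau_1,x_0+\tau_1]$.

By Proposition \ref{pr:verif}, both $\cH_p(x,U_x,W)$ and $h(x,U_x,W)$ agree almost everywhere with expressions in $x$, $W$ and the feedbacks, and these are Lipschitz in $(\tau,x)$. One of $\cH_p$ and $h$ has a derivative in $p$ bounded away from zero on $\mathcal B$. It follows that $U_x$ has a Lipschitz version on $D$. By \eqref{eq:two}, $U$ is bounded in $C^{1,1}(D)$.

\smallskip\noindent(ii) \emph{The equation of the difference.} Let $(\tilde U,\tilde W)$ correspond to $\tilde\gamma$. Put $\omega=\tilde U-U$, $z=\tilde W-W$ and $Y_\theta=(x,U_x+\theta\omega_x,W+\theta z)$. Subtracting the two copies of \eqref{eq:two} gives, almost everywhere in $D$,
\[
\omega_\tau-b\,\omega_x=c_1z,\qquad z_\tau-b\,z_x=c_2\,\omega_x+c_3z,
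\]
where $c_3$ is bounded and
\[
b=\int_0^1\cH_p(Y_\theta)d\theta,\quad c_1=\int_0^1\cH_w(Y_\theta)d\theta,\quad
c_2=\int_0^1\big[\cH_{pp}(Y_\theta)(W_x+\theta z_x)+h_p(Y_\theta)\big]d\theta .
\]
The same field $b$ appears in both equations. By step (i), $b$ and $c_1$ are Lipschitz. By the choice of $\mathcal B$, each of $c_1$ and $c_2$ has a fixed sign and is bounded away from zero and infinity.

Let $X(\tau,y)$ solve $X_\tau=-b(\tau,X)$, $X(0,y)=y$. For some $\tau_2>0$, the map $(\tau,y)\mapsto(\tau,X)$ is bi-Lipschitz from $[0,\tau_2]\times[x_0-\tau_1/2,x_0+\tau_1/2]$ into $D$, with $\frac12\le X_y\le2$. In these coordinates,
\[
\omega_\tau=c_1z,\qquad z_\tau=c_2X_y^{-1}\omega_y+c_3z .
\]
Thus $\omega_\tau$ is Lipschitz, and eliminating $z$ we find
\[
\omega_y=\frac{X_y}{c_1c_2}\Big(\omega_{\tau\tau}-\Big(c_3+\frac{\partial_\tau c_1}{c_1}\Big)\omega_\tau\Big).
\]

\smallskip\noindent(iii) \emph{Reflection.} The minor players have the same terminal cost in both games, so $z$ and $\omega_\tau$ vanish at $\tau=0$. The even extension of $\omega$ to $\tau<0$ therefore has a Lipschitz derivative $\omega_\tau$, and it solves an equation of the same form. We reverse $y$ if $c_1c_2<0$, that is, if $\kappa(x_0)<0$. We then map the rectangle affinely onto $Q$ and multiply $\omega$ by a suitable nonzero constant. Lemma \ref{le:osc} applies, with $I$ the interval which is sent to $[\frac12,1]$. Since $\omega(0,\cdot)=\tilde\gamma-\gamma$, the result follows.
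\end{proof}

\subsection{Proof of Theorem \ref{th:non}}

An equilibrium restricts to an equilibrium on any final part of the horizon. So every $\gamma\in\mathcal O$ which admits a Lipschitz equilibrium belongs to some $\mathcal E_K$, and it suffices to show that $\mathcal E_K$ is nowhere dense.

Suppose that $\mathcal E_K$ is dense in a nonempty open set $\mathcal O'$, and pick $\gamma\in\mathcal E_K\cap\mathcal O'$. Fix $\theta\in(1/s,1/2)$, or $\theta=1/3$ if $\mathbb X=C^\infty$, and put $\epsilon_\lambda=\exp(-\lambda^\theta)$. The norm of $\cos\lambda x$ in $G^s_L$ is at most
\[
\sup_n\frac{(\lambda/L)^n}{(n!)^s}\le\exp\big(s(\lambda/L)^{1/s}\big).
\]
Hence $\epsilon_\lambda\cos\lambda x\to0$ in $\mathbb X$ as $\lambda\to\infty$. For large $\lambda$, density provides $\tilde\gamma\in\mathcal E_K$ with
\[
\|\tilde\gamma-\gamma-2\epsilon_\lambda\cos\lambda x\|_\infty<\epsilon_\lambda .
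\]
The number of extrema of the cosine in $I$ is of order $\lambda$. Proposition \ref{pr:osc} gives $\exp(-\lambda^\theta)\le C\exp(-c\sqrt\lambda)$ for all large $\lambda$, which is false.\qed

\begin{remark}
The proof is local and uses only \eqref{eq:two}, so the obstruction is not tied to finite state spaces. Let the minor players follow $dX_t=(\alpha_t+a_t)dt+dB_t$ in $\RR$ with cost $\EE[\int_0^T\alpha_t^2/2\,dt+X_T\bar\mu_T]$, where $\bar\mu_T$ is the terminal mean of the population. Let the major player have cost $\int_0^Ta_t^2/2\,dt+g^0(\bar\mu_T)$. In equilibrium $\alpha=-W$, where $W$ is the anticipated value of $\bar\mu_T$, so the family of Gaussian laws with variance $1+t$ is invariant. In terms of their mean $x$, we obtain \eqref{eq:two} with $\cH=-p^2/2-pw$, $h=0$ and $\bar g(x)=x$. Here $\kappa=(g^0)'$, although the minor players have nondegenerate noises and a Lasry--Lions monotone cost.
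\end{remark}

\section{Failure of Convergence for Nonanalytic Data}\label{se:fail}

We now drop separation. We keep $M^0=1$, $M=2$ and the notation $x$ for the mass of state $2$. Let $A_0=[-1,1]$ and $A=[0,4]$. The minor players jump only from $1$ to $2$, and
\begin{equation}\label{eq:ex}
\begin{gathered}
q_{12}=\alpha,\qquad r_{12}=1+xa,\qquad f_i=\tfrac12\big(\alpha-2+xa-\tfrac14xa^2\big)^2,\qquad g_i=0,\\
f^0=\tfrac12a^2+100(1-x)(3+xa),\qquad g^0=-100x+\gamma(x).
\end{gathered}
\end{equation}
Hypothesis \ref{hy:lip} holds. The reduced coefficients are polynomials on the convex set where $|P_{12}+100(1-x)|\le1$ and $|w_1|,|w_2|\le\frac14$. So Hypothesis \ref{hy:gev} holds with index $s$ when $\gamma\in G^s$ and $|\gamma'|\le\frac12$. For analytic $\gamma$, Theorem \ref{th:main} gives convergence on a short horizon.

\begin{theorem}\label{th:fail}
For every $s>1$ there is $\gamma\in G^s([0,1])$, arbitrarily small in $C^2$, such that the following holds in the game \eqref{eq:ex} for every $T\in(0,1]$.

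(i) The mean field game has exactly one Lipschitz equilibrium, and its costs $(U,V)$ form a $C^\infty$ solution of the master equations.

(ii) For all $x$ in some open interval, the value $u(T,\xi^N)$ of the major player converges to a limit different from $U(T,x)$ when $N\to\infty$ and $\mu(\xi^N)\to x$.

(iii) If the initial empirical distribution tends to $2/3$, the equilibrium empirical distribution converges in probability on $[0,T\wedge\frac1{20}]$ to the solution of $\dot x=(1-x)(3+x/4)$. The mean field equilibrium satisfies instead $\dot x\le(1-x)(3+x/16)$.
\end{theorem}

\begin{proof}
\emph{Step 1: Reduction.} A minor player has zero cost when it plays $\alpha=2-xa+xa^2/4$. Hence $v=0$, and $V=0$ in every Lipschitz equilibrium. The total jump rate is $3+xa^2/4$.

Let $\pi(y)$ be the projection of $y$ on $[-1,1]$, let $\beta(x)=100x(1-x)$, and define
\[
G(x,y)=\tfrac12\pi(y)^2+\Big(\frac3x+\tfrac14\pi(y)^2\Big)y-\beta(x)\big(\pi(y)+\tfrac14\pi(y)^2\big).
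\]
With $\tilde U=U+100x$, the first master equation and the feedback of the major player become
\begin{equation}\label{eq:exM}
\tilde U_\tau=G(x,y),\qquad y=x(1-x)\tilde U_x,\qquad\phi^0=-\pi(y),
\end{equation}
where $y/x$ stands for $(1-x)\tilde U_x$. In the finite game, put $x_n=n/N$ and let $\tilde u_n$ be the value of $u+100x_n$ when $n$ players are in state $2$. Then
\begin{equation}\label{eq:exN}
\dot{\tilde u}_n=G(x_n,y_n),\qquad y_n=x_n(N-n)(\tilde u_{n+1}-\tilde u_n),\qquad\tilde u_n(0)=\gamma(x_n),
\end{equation}
with $y_N=0$, and the major player uses the action $-\pi(y_n)$. The solution at $n$ depends only on the values $\gamma(x_{n'})$ with $n'\ge n$.

On the interval $I=[\frac35,\frac45]$ we have $\beta\ge16$, $\beta'\le-20$ and $3/x\le5$. For $x\in I$, the function $G(x,\cdot)$ is affine and increasing on $(-\infty,-1]$ and on $[1,\infty)$, while
\begin{equation}\label{eq:slope}
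G_y=y+\frac3x+\frac34y^2-\beta\Big(1+\frac y2\Big)\le-1\qquad\text{for }|y|<1 .
\end{equation}
The interval
\[
\mathcal J(x)=[G(x,1),G(x,-1)]=\Big[\frac34+\frac3x-\frac54\beta,\ \frac14-\frac3x+\frac34\beta\Big]
\]
contains $0$. Since $3/x^2\le9$ on $I$, it shrinks as $x$ increases in $I$.

\smallskip\noindent\emph{Step 2: The mean field game.} For $|y|\le1$, equation \eqref{eq:exM} reads $\tilde U_\tau=\Theta(x,\tilde U_x)$, where $\Theta$ is a polynomial with $\Theta(x,0)=0$. Cut off $\Theta$ away from $[0,1]$ and extend $\gamma$ to $\RR$. For $\gamma=0$ the solution is $0$. By continuous dependence, if $\gamma$ is small in $C^2$, the characteristics do not cross for $\tau\le1$. They give a $C^\infty$ solution on $[0,1]^2$ with $|\tilde U_x|\le\frac12$. By Proposition \ref{pr:verif} it defines an equilibrium, in which $|\phi^0|\le\frac12$. This yields the last assertion of (iii).

Consider another Lipschitz equilibrium. It satisfies \eqref{eq:exM} almost everywhere, and the argument for \eqref{eq:near} shows that $|\phi^0|\le\frac12$ at $\tau=0$. As long as $\max_x|\phi^0|<1$, its function $y=-\phi^0$ is Lipschitz. The difference of the two values then solves $\omega_\tau=b\,\omega_x$ with $\omega(0,\cdot)=0$, where $b-3(1-x)$ is $x(1-x)$ times a Lipschitz function. Followed back to $\tau=0$, the characteristics stay in $[0,1]$, so $\omega=0$ and $|\phi^0|\le\frac12$. By continuity this holds on the whole horizon, which proves (i).

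\smallskip\noindent\emph{Step 3: Choice of $\gamma$.} Let $\chi(x)=\exp(-(\frac45-x)^{-1/(s-1)})$ for $x<\frac45$, and $\chi=0$ otherwise. This function belongs to $G^s$. Let $K_N(x)=N^{-1}\sum_{m=0}^{N-1}\cos(2\pi mx)$, so that $K_N(0)=1$ and $K_N(j/N)=0$ for $0<j<N$. With independent variables $\vartheta_{N,n}$, uniform on $[0,1]$, set
\[
\gamma(x)=\epsilon\,\chi(x)\sum_{N\ge1}e^{-N^{1/s}}\sum_{n=1}^N\vartheta_{N,n}K_N(x-n/N).
\]
We have $|K_N^{(p)}|\le(2\pi N)^p$ and $\sum_NN^{p+1}e^{-N^{1/s}}\le C^{p+1}(p!)^s$. So $\gamma\in G^s$ and $\|\gamma\|_{C^2}\le C\epsilon$ for every realization. We fix $\epsilon>0$ small enough for Step 2, and we show that almost every realization satisfies (ii) and (iii).

\smallskip\noindent\emph{Step 4: The values.} Since $\gamma=0$ on $[\frac45,1]$, equation \eqref{eq:exN} gives $\tilde u_n\equiv0$ whenever $x_n\ge\frac45$. On the other hand, $\tilde U_\tau=b\,\tilde U_x$ with the smooth field $b=\int_0^1\Theta_p(x,\theta\tilde U_x)d\theta$, which is negative on $I$ by \eqref{eq:slope} and vanishes at $x=1$. So $\tilde U$ is constant along the curves $dx/d\tau=-b$, and these cross $x=\frac45$ from left to right only. For each $T>0$, the curves which start close enough to $\frac45$ lie in $(\frac45,1)$ at $\tau=T$. Almost surely $\gamma$ is nonzero at every rational point of $(0,\frac45)$, since its value there has an atomless law. Hence $\tilde U(T,\cdot)\ne0$ on an open subinterval of $(\frac45,1)$, which proves (ii).

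\smallskip\noindent\emph{Step 5: The empirical distributions.} For $x_n\in I$ we have
\begin{equation}\label{eq:y}
\dot y_n=x_n(N-n)\big(G(x_{n+1},y_{n+1})-G(x_n,y_n)\big),\qquad|y_n(0)|<1 .
\end{equation}
We claim that $G(x_n,y_n)$ stays in $\mathcal J(x_n)$, and that $y_n$ never leaves $[1,\infty)$ or $(-\infty,-1]$ after entering it. We argue by downward induction on $n$. The input $G(x_{n+1},y_{n+1})$ belongs to $\mathcal J(x_n)$, because it is $0$ if $x_{n+1}\ge\frac45$ and lies in $\mathcal J(x_{n+1})$ otherwise. The set of $y$ with $G(x_n,y)\in\mathcal J(x_n)$ is an interval $[y_-,y_+]\supset[-1,1]$. The right hand side of \eqref{eq:y} is nonnegative at $y_-$ and at $1$, and nonpositive at $-1$ and at $y_+$. The claim follows.

Now let $x_n\in[\frac35,\frac34]$ and condition on all the variables other than $\vartheta_{N,n}$. Among the values $\gamma(x_{n'})$ with $n'\ge n$, only $\gamma(x_n)$ depends on $\vartheta_{N,n}$. So the input in \eqref{eq:y} is fixed, and $y_n(0)$ is an affine function of $\vartheta_{N,n}$ whose slope has modulus at least $ce^{-N^{1/s}}$. Here $x_n(N-n)\ge N/6$. By \eqref{eq:slope}, the distance between two solutions which stay in $(-1,1)$ until time $\tau$ is multiplied by at least $e^{N\tau/6}$. Together with the claim, this gives
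\[
\mathbb P\big[|y_n(\tau)|<1\big]\le C\exp\big(N^{1/s}-N\tau/6\big).
\]
Since $s>1$, these probabilities are summable over $n$ and $N$.

By the Borel--Cantelli lemma, the following holds almost surely. For every $\tau_0>0$ and all large $N$, the major player uses $a=\pm1$ whenever $x_n\in[\frac35,\frac34]$ and the remaining time exceeds $\tau_0$. The jump rate of each player in state $1$ is then exactly $3+x_n/4$, and it is bounded in all cases. The solution of $\dot x=(1-x)(3+x/4)$ started at $\frac23$ stays below $\frac34$ until time $\frac1{20}$. The law of large numbers for density dependent chains \cite[Chapter 11, Theorem 2.1]{EK} gives (iii) on letting $\tau_0\to0$.
\end{proof}

\begin{remark}
The results leave some questions open. Theorem \ref{th:main} is local in time, it assumes the additive form \eqref{eq:rates}, and its uniqueness statement is within the Gevrey class. In the games of Theorem \ref{th:non} the finite player equilibria exist and are unique, but we do not know their behavior as $N\to\infty$.
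\end{remark}

\section{Appendix}

\subsection{Proof of Proposition \ref{pr:verif}}

(i) Fix the feedback $\phi$ of the minor players. By \eqref{eq:H}, the first equation of \eqref{eq:master} says that the running cost plus the space-time generator applied to $U$ is nonnegative for every action $a$, and vanishes for $a=\phi^0$. By Dynkin's formula, $U$ is a lower bound for the cost of any deviation and is the cost of $\phi^0$. The same argument with \eqref{eq:h} and $V$ applies to a minor player.

(ii) Between the jumps of the major player, $\mu_t$ follows a Lipschitz flow. Conditioning on the first jump expresses $(U,V)$ as the solution of a linear Volterra system with Lipschitz coefficients along these flows. By Gronwall's lemma its Picard iterates are uniformly Lipschitz, so $U$ and $V$ are Lipschitz.

Consider an interior point $(T-t,x)$ at which they are differentiable, and let $a\in A_0$. Let the major player use $\theta a+(1-\theta)\phi^0$, where $\theta$ is a Lipschitz function of time with values in $[0,1]$, equal to $1$ on $[t,t+h]$ and to $0$ after $t+h+h^2$. By the Markov property, its cost equals $U_k(T-t,x)+h\,\Psi(a)+o(h)$, where $\Psi(a)$ is the running cost plus the space-time generator applied to $U$ for the action $a$. The equilibrium property gives $\Psi(a)\ge0$. The same expansion without deviation gives $\Psi(\phi^0)=0$. Hence $\phi^0$ is the minimizer in \eqref{eq:H}. The same argument for a minor player shows that $\phi$ is the minimizer in \eqref{eq:h}, and the resulting equalities are \eqref{eq:master}.\qed

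\subsection{Proof of Lemma \ref{le:chain}}

Let $\tilde Z:[0,1]^S\to\cK$ be the multilinear function which takes the value $Z(\xi^I)$ at the vertex $\mathbf 1_I$. Write $\partial_I$ for the mixed derivative in the variables of $I$. Then $\partial_I\tilde Z$ is an average of differences $\Delta_IZ$, so that $N^{|I|}|\partial_I\tilde Z|\le B\rho_{|I|}$ for $I\ne\emptyset$. Also $\partial_S\tilde Z=\Delta_SZ(\xi)$. By Fa\`a di Bruno's formula,
\[
\Delta_SF(Z)=\int_{[0,1]^S}\partial_S(F\circ\tilde Z)
=\sum_{\{I_1,\dots,I_b\}}\int_{[0,1]^S}D^bF(\tilde Z)(\partial_{I_1}\tilde Z,\dots,\partial_{I_b}\tilde Z),
\]
where the sum is over the partitions of $S$. The partition with one block gives $\overline{DF}\cdot\Delta_SZ$. After multiplication by $N^n$, the partitions with $b\ge2$ blocks contribute at most
\[
L^{b+1}(b!)^sB^b\,\frac{n!}{b!}\sum\prod_i\frac{\rho_{n_i}}{n_i!}
=L^{b+1}B^bR^{n-b}\,n!\sum\Big(b!\prod_in_i!\Big)^{s-1}\prod_in_i^{-2},
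\]
the sums being over positive integers with $n_1+\dots+n_b=n$. Since $1\le b-1\le n-1$,
\[
b!\prod_in_i!\le b!\,(n-b+1)!=b\,n!\Big/\binom n{b-1}\le b\,(n-1)! .
\]
Moreover $\sum\prod_in_i^{-2}\le8^{b-1}n^{-2}$, by induction on $b$. As $s\le2$, the contribution is at most $\frac18LR\,b\,(8LB/R)^b\sigma_n$. We have $8LB/R\le\frac12$, and summing over $b\ge2$ concludes the proof.\qed

\subsection{Proof of Lemma \ref{le:osc}}

The proof combines a Sturm type argument with a growth lemma in the manner of Landis \cite{Landis}. Let $\cL=\partial_y-\mathsf A\partial_\tau^2-\mathsf B\partial_\tau$. For $p=(\tau_p,y_p)$, let $\mathcal C_r(p)=[\tau_p-r,\tau_p+r]\times[y_p-r^2,y_p]$.

We use the parabolic Aleksandrov maximum principle of Krylov and Tso (\cite{Tso}, \cite[Theorem 7.1]{Lieberman}) in the following form. Let $r\le1$, and let $\psi$ and $\psi_\tau$ be Lipschitz on $\mathcal C_r(p)$. Suppose that $\psi\le0$ on the bottom and on the lateral sides, and that $\cL\psi\le F$ almost everywhere for a constant $F\ge0$. Then
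\begin{equation}\label{eq:abp}
\max\psi\le C(\Lambda)\,F\,\big(r\,|\{\psi>0\}|\big)^{1/2}.
\end{equation}

Let $\Omega$ be a connected component of $\{\omega\ne0\}$ in $Q$. Since $\omega$ vanishes on the relative boundary of $\Omega$, the function $\varphi_\Omega=\omega^2\mathbf 1_\Omega$ and its derivative in $\tau$ are Lipschitz. Moreover $\cL\varphi_\Omega=-2\mathsf A\,\omega_\tau^2\mathbf 1_\Omega\le0$ almost everywhere. By \eqref{eq:abp} on $Q$ with $F=0$, every component meets $\partial Q$.

\smallskip\noindent(i) \emph{A small component.} We claim that the $m$ points $(0,y_{2j})$ lie in distinct components. Otherwise two of them, with indices $2j<2j'$, are joined by a path in $\{\omega>0\}$. Since $\omega$ is even, we may take this path in $\{\tau\ge0\}$. With its mirror image it forms a loop whose winding number around $(0,y_{2j+1})$ is $\pm1$. The component of this point avoids the loop, so the winding number is $\pm1$ on the whole component. But the winding number is $0$ at the points of $\partial Q$ off the loop. The component thus misses $\partial Q$, which is a contradiction.

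Hence one of these points, say $p_0$, lies in a component $\Omega$ with $|\Omega|\le2/m$. Put $\varphi=\varphi_\Omega$, so that $\varphi\le1$ and $\varphi(p_0)\ge\epsilon^2$.

\smallskip\noindent(ii) \emph{Growth.} Suppose that $\mathcal C_r(p)\subset Q$, that $\varphi(p)=\beta>0$, and that $\varphi\le2\beta$ on $\mathcal C_r(p)$. The function
\[
\psi=\varphi-\frac\beta2-\frac{2\beta}{r^2}\big((\tau-\tau_p)^2+y_p-y\big)
\]
is nonpositive on the bottom and the lateral sides. It satisfies $\psi(p)=\beta/2$ and $\cL\psi\le C\beta/r^2$. So \eqref{eq:abp} gives
\begin{equation}\label{eq:growth}
|\{\beta/2<\varphi\le2\beta\}|\ge cr^3 .
\end{equation}

\smallskip\noindent(iii) \emph{A chain of cylinders.} Given $p_0,\dots,p_j$, let $r_j$ be the largest $r\le\frac12-\sum_{i<j}r_i$ such that $\varphi\le2\varphi(p_j)$ on $\mathcal C_r(p_j)$. If $r_0+\dots+r_j=\frac12$, we stop. Otherwise there is $p_{j+1}\in\mathcal C_{r_j}(p_j)$ with $\varphi(p_{j+1})=2\varphi(p_j)$. All these cylinders lie in $Q$, because $|\tau|\le\frac12$ and $y\ge\frac14$ on them.

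Since $\varphi\le1$, the construction stops at an index $n$ with $2^n\epsilon^2\le1$. The sets in \eqref{eq:growth} for $\beta=2^j\varphi(p_0)$ lie in $\Omega$, and no point belongs to more than two of them. Hence $c\sum_jr_j^3\le2|\Omega|\le4/m$. By H\"older's inequality,
\[
\frac18=\Big(\sum_{j=0}^nr_j\Big)^3\le(n+1)^2\sum_{j=0}^nr_j^3\le\frac{C(n+1)^2}m .
\]
So $n+1\ge c\sqrt m$, and $\epsilon\le2^{-n/2}\le Ce^{-c\sqrt m}$.\qed

\begin{thebibliography}{99}

\bibitem{BC} E.~Bayraktar and A.~Cohen, \emph{Analysis of a finite state many player game using its master equation}, SIAM J. Control Optim., 56 (2018), pp.~3538--3568.

\bibitem{BLL} C.~Bertucci, J.-M.~Lasry and P.-L.~Lions, \emph{Strategic advantages in mean field games with a major player}, C. R. Math., 358 (2020), pp.~113--118.

\bibitem{BS} A.~Bressan and W.~Shen, \emph{Semi-cooperative strategies for differential games}, Internat. J. Game Theory, 32 (2004), pp.~561--593.

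\bibitem{CCP1} P.~Cardaliaguet, M.~Cirant and A.~Porretta, \emph{Remarks on Nash equilibria in mean field game models with a major player}, Proc. Amer. Math. Soc., 148 (2020), pp.~4241--4255.

\bibitem{CCP2} P.~Cardaliaguet, M.~Cirant and A.~Porretta, \emph{Splitting methods and short time existence for the master equations in mean field games}, J. Eur. Math. Soc., 25 (2023), pp.~1823--1918.

\bibitem{CDLL} P.~Cardaliaguet, F.~Delarue, J.-M.~Lasry and P.-L.~Lions, \emph{The Master Equation and the Convergence Problem in Mean Field Games}, Princeton University Press, 2019.

\bibitem{CW} R.~Carmona and P.~Wang, \emph{Finite state mean field games with major and minor players}, arXiv:1610.05408, 2016.

\bibitem{CW2} R.~Carmona and P.~Wang, \emph{An alternative approach to mean field game with major and minor players, and applications to herders impacts}, Appl. Math. Optim., 76 (2017), pp.~5--27.

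\bibitem{CZ} R.~Carmona and X.~Zhu, \emph{A probabilistic approach to mean field games with major and minor players}, Ann. Appl. Probab., 26 (2016), pp.~1535--1580.

\bibitem{CP} A.~Cecchin and G.~Pelino, \emph{Convergence, fluctuations and large deviations for finite state mean field games via the master equation}, Stochastic Process. Appl., 129 (2019), pp.~4510--4555.

\bibitem{CR} M.~Cirant and D.~F.~Redaelli, \emph{A priori estimates and large population limits for some nonsymmetric Nash systems with semimonotonicity}, arXiv:2406.10822, 2024.

\bibitem{CFL} R.~Courant, K.~Friedrichs and H.~Lewy, \emph{\"Uber die partiellen Differenzengleichungen der mathematischen Physik}, Math. Ann., 100 (1928), pp.~32--74.

\bibitem{DM} F.~Delarue and C.~Mou, \emph{Major-minor mean field games: common noise helps}, arXiv:2501.02627, 2025.

\bibitem{DG} H.~Dietert and D.~G\'erard-Varet, \emph{Well-posedness of the Prandtl equations without any structural assumption}, Ann. PDE, 5 (2019), article 8.

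\bibitem{EK} S.~Ethier and T.~Kurtz, \emph{Markov Processes: Characterization and Convergence}, Wiley, 1986.

\bibitem{GD} D.~G\'erard-Varet and E.~Dormy, \emph{On the ill-posedness of the Prandtl equation}, J. Amer. Math. Soc., 23 (2010), pp.~591--609.

\bibitem{GMS} D.~Gomes, J.~Mohr and R.~Souza, \emph{Continuous time finite state mean field games}, Appl. Math. Optim., 68 (2013), pp.~99--143.

\bibitem{Huang} M.~Huang, \emph{Large-population LQG games involving a major player: the Nash certainty equivalence principle}, SIAM J. Control Optim., 48 (2010), pp.~3318--3353.

\bibitem{KB} V.~Kolokoltsov and A.~Bensoussan, \emph{Mean-field-game model for botnet defense in cyber-security}, Appl. Math. Optim., 74 (2016), pp.~669--692.

\bibitem{Landis} E.~M.~Landis, \emph{Second Order Equations of Elliptic and Parabolic Type}, American Mathematical Society, 1998.

\bibitem{LL} J.-M.~Lasry and P.-L.~Lions, \emph{Mean-field games with a major player}, C. R. Math., 356 (2018), pp.~886--890.

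\bibitem{LO} J.~Leray and Y.~Ohya, \emph{\'Equations et syst\`emes non-lin\'eaires, hyperboliques non-stricts}, Math. Ann., 170 (1967), pp.~167--205.

\bibitem{Lieberman} G.~M.~Lieberman, \emph{Second Order Parabolic Differential Equations}, World Scientific, 1996.

\bibitem{Metivier} G.~M\'etivier, \emph{Remarks on the well-posedness of the nonlinear Cauchy problem}, Contemp. Math., 368 (2005), pp.~337--356.

\bibitem{Meynard} C.~Meynard, \emph{Lipschitz solutions to mean field games with a major player and applications}, arXiv:2603.15204, 2026.

\bibitem{MZZ} C.~Mou, J.~Zhang and J.~Zhou, \emph{Local well-posedness of general mean field game master equations}, arXiv:2606.29132, 2026.

\bibitem{NC} M.~Nourian and P.~Caines, \emph{$\epsilon$-Nash mean field game theory for nonlinear stochastic dynamical systems with major and minor agents}, SIAM J. Control Optim., 51 (2013), pp.~3302--3331.

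\bibitem{Tso} K.~Tso, \emph{On an Aleksandrov--Bakel'man type maximum principle for second-order parabolic equations}, Comm. Partial Differential Equations, 10 (1985), pp.~543--553.

\end{thebibliography}

\end{document}
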